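# Betti numbers of all powers of closed binomial edge ideals and determinantal facet ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Ene, Rinaldo and Terai that every power of the binomial edge ideal of a closed graph has the same graded Betti numbers as the corresponding power of its initial ideal. We prove the same for every ideal generated by a set of maximal minors of a generic matrix that is a Gröbner basis for a diagonal order. For the first power this settles a conjecture of Almousa and VandeBogert. We also classify these sets of minors and give an explicit formula for all the Betti numbers.

## 1. Introduction

Let $\mathbb K$ be any field, let $2\le d\le n$, let $X=(x_{ij})$ be a generic $d\times n$ matrix, and let $S=\mathbb K[X]$. For a $d$-subset $c=\{c_1<\dots<c_d\}$ of $\{1,\dots,n\}$, write $[c]$ for the maximal minor on the columns $c$, and put $x_c=x_{1c_1}\cdots x_{dc_d}$. For a nonempty family $\Delta$ of $d$-subsets, called *facets*, put
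$$J=([c]:c\in\Delta),\qquad I=(x_c:c\in\Delta).$$
The ideal $J$ is the determinantal facet ideal of $\Delta$ [EHHM]. For $d=2$ it is the binomial edge ideal of the graph $\Delta$.

A term order is *diagonal* if $\operatorname{in}[c]=x_c$ for all $d$-subsets $c$. We call $\Delta$ *Gröbner* if $\operatorname{in}(J)=I$ for a diagonal order. Since $I\subseteq\operatorname{in}(J)$ always holds, this means that $I$ and $J$ have the same Hilbert function. So the property does not depend on the diagonal order. For $d=2$, the Gröbner families are exactly the *closed graphs* with a closed labelling [HHHKR, Theorem 1.1].

**Conjecture** (Ene–Rinaldo–Terai [ERT, Conjecture 6.2]). For a closed graph, $\beta_{ij}(J^k)=\beta_{ij}(I^k)$ for all $i,j$ and all $k\ge1$.

A *clique* is a set of at least $d$ vertices all of whose $d$-subsets are facets. Following [AV1], $\Delta$ is *lcm-closed* if the following holds: whenever $A,B$ are maximal cliques and $a\subseteq A$, $b\subseteq B$ are facets with $x_a,x_b$ not coprime, some facet $c\subseteq A\cap B$ satisfies $x_c\mid\operatorname{lcm}(x_a,x_b)$.

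**Conjecture** (Almousa–VandeBogert [AV2, Conjecture 4.19]). If $\Delta$ is lcm-closed, then $\beta_{ij}(J)=\beta_{ij}(I)$ for all $i,j$.

### Previous results

For closed graphs, the case $k=1$ was conjectured by Ene, Herzog and Hibi [EHH] and proved by Peeva [Pe]. For higher powers, Ene, Rinaldo and Terai [ERT] verified their conjecture for paths and complete graphs. They also proved that $J^k$ and $I^k$ have the same regularity, and that they have the same depth when $S/J$ is Cohen–Macaulay. Dohadwala, Flores-Silva, Orozco-Moya and Siegelnickel [DFOS] proved the conjecture on the linear strand for $K_4$-free closed graphs.

For general $d$ and $k=1$, equality was known for the ideal of all maximal minors (see [Bo]), and [AV2] treats the linear strand.

Almousa and VandeBogert [AV1] showed that lcm-closed families are Gröbner and asked about the converse. Benedetti, Seccia and Varbaro [BSV] proved the converse when $\Delta$ contains every set $\{i,\dots,i+d-1\}$. Further criteria appear in [Kh].

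### New results

Call a family $\Gamma$ with vertex set $V=\bigcup_{c\in\Gamma}c$ *unit interval* if, for every $c\in\Gamma$, all $d$-subsets of $V\cap[c_1,c_d]$ belong to $\Gamma$.

**Theorem A.** *The following are equivalent.*

1. *$\Delta$ is Gröbner.*
2. *$\Delta$ is lcm-closed.*
3. *$\Delta$ has a partition into unit interval families $\Delta_1,\dots,\Delta_m$ such that $x_b$ and $x_c$ are coprime whenever $b,c$ lie in different parts.*

This answers the question of [AV1] for maximal minors and diagonal orders.

Fix a partition as in (3), and let $V_s$ be the vertex set of $\Delta_s$. Order each part componentwise, and put every element of $\Delta_s$ below every element of $\Delta_{s'}$ when $s<s'$. For $c\in\Delta_s$ define
$$c_{d+1}=1+\max\{b_d: b\in\Delta_s,\ b_1\le c_1\},$$
$$L(c)=\{x_{ij}:1\le i\le d,\ j\in V_s,\ c_i<j<c_{i+1}\}.$$
Write $c\ll b$ if $b$ lies in a later part than $c$, or if $b$ lies in the same part and $b_i\ge c_{i+1}$ for all $1\le i\le d$.

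Let $\sigma$ be a nonempty chain in $\Delta$. An element $b\in\sigma$ is a *jump* if it has an immediate predecessor $a$ in $\sigma$ and $a\ll b$. Let $g(\sigma)$ be the number of jumps, and let $\ell(\sigma)=|\bigcup_{c\in\sigma}L(c)|$.

**Theorem B.** *Let $\Delta$ be Gröbner and let $k\ge1$. Then $\operatorname{in}(J^k)=I^k$ for every diagonal order, and*
$$\beta_{ij}(J^k)=\beta_{ij}(I^k)\quad\text{for all }i,j.$$
*These numbers vanish unless $j=i+dk+(d-1)q$ for an integer $q\ge0$, and*
$$\beta_{i,\,i+dk+(d-1)q}(J^k)=\sum_{\sigma}\binom{k+q-1}{|\sigma|-1}\binom{g(\sigma)}{q}\binom{\ell(\sigma)}{i-q},\tag{1}$$
*where $\sigma$ runs over the nonempty chains of $\Delta$. In particular, both conjectures above are true.*

The equality $\operatorname{in}(J^k)=I^k$ was known for closed graphs [EH] and for unit interval families [ALL].

### Method

Jayanthan, Kumar and Sarkar [JKS] find syzygies of binomial edge ideals by adding one generator at a time, computing the colon ideal, and lifting explicitly through the mapping cone. They reach the Rees algebra through the $d$-sequence condition $\mathfrak a:f=\mathfrak a:f^2$.

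We apply these two ideas to the generators of $I^k$. In a suitable order, the colon ideal of a product of generators depends only on the set of factors and not on their multiplicities (Lemma 3.2). Explicit lifts show that no mapping cone has cancellation. The resulting Koszul cycles are built from elementary pieces, and each piece has a determinantal counterpart.

Filtering powers by products of generators goes back to Huneke [Hu] and Raghavan [Ra]. For iterated mapping cones see [HT]. The elementary pieces correspond to the boxes of Nagel and Reiner [NR] and to the Eagon–Northcott syzygies.

## 2. Proof of Theorem A

**(2)⇒(1)** is proved in [AV1, Section 2].

**(3)⇒(2).** Any two facets inside a clique are connected within it by changing one entry $c_i$ at a time. Since $d\ge2$, they lie in the same part. Hence each maximal clique is an interval in the vertex set of its part.

Let $a\subseteq A$ and $b\subseteq B$ be as in the definition, with $a_h=b_h$. They lie in one part $\Delta_s$. Put $c_i=\max(a_i,b_i)$ for $i\le h$ and $c_i=\min(a_i,b_i)$ for $i\ge h$. This sequence is increasing, and
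$$c\subseteq V_s\cap[a_1,a_d]\cap[b_1,b_d]\subseteq A\cap B.$$
Also $x_c\mid\operatorname{lcm}(x_a,x_b)$.

**(1)⇒(3).** Reversing both the rows and the columns of $X$ shows that the reflection $j\mapsto n+1-j$ preserves the Gröbner property. We use this symmetry freely.

**Step 1.** *Suppose $c,c'\in\Delta$ satisfy $c_h=c'_h$ and $c_{h-1}<c'_{h-1}$. Then some $b\in\Delta$ has $b_{h-1}=c_{h-1}$, $b_h=c'_{h-1}$, and $b_i\in\{c_i,c'_i\}$ for all other $i$.*

Give $x_{ij}$ the weight $\lambda_i j$, where $\lambda_1=1$, $\lambda_h-\lambda_{h-1}=1$, and all other consecutive differences equal $n$. Refine this weight to a term order. For a $d$-set $a$ and a permutation $\pi$, the weight of $x_a$ exceeds that of $\prod_i x_{i,a_{\pi(i)}}$ by
$$\sum_{i=2}^d(\lambda_i-\lambda_{i-1})\sum_{j\ge i}(a_j-a_{\pi(j)}).$$
Each inner sum is nonnegative, and it vanishes only if $\pi$ preserves $\{i,\dots,d\}$. So the excess is $a_h-a_{h-1}<n$ for $\pi=(h-1\ \,h)$, and it is at least $n$ for every other $\pi\ne\mathrm{id}$. In particular, the order is diagonal.

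Let $\mu=\operatorname{lcm}(x_c,x_{c'})$. Since $c'_h-c'_{h-1}<c_h-c_{h-1}$, the leading monomial of $(\mu/x_c)[c]-(\mu/x_{c'})[c']$ is
$$\mu\cdot\frac{x_{h-1,c_h}\,x_{h,c'_{h-1}}}{x_{h-1,c'_{h-1}}\,x_{h,c_h}}.$$
It is divisible by some $x_b$ with $b\in\Delta$. Row $h$ forces $b_h=c'_{h-1}$. Row $h-1$ gives $b_{h-1}\in\{c_{h-1},c_h\}$, and $b_{h-1}<b_h$ excludes $c_h$. The other rows give $b_i\in\{c_i,c'_i\}$.

**Step 2.** *Let $p,q\notin C$ be distinct, and suppose $C\cup\{p\}$ and $C\cup\{q\}$ are cliques. If $C$ does not lie entirely between $p$ and $q$, then $C\cup\{p,q\}$ is a clique.*

Every $(d-2)$-subset of $C$ extends to a $(d-1)$-subset of $C$ that does not lie entirely between $p$ and $q$. So we may assume $|C|=d-1$.

Write $C\cup\{p,q\}=\{v_1<\dots<v_{d+1}\}$, and let $T_j$ be this set with $v_j$ removed. If $T_j,T_h\in\Delta$ with $j<h\le d$, then Step 1, applied to $c=T_h$ and $c'=T_j$, gives $T_{h+1}\in\Delta$. By symmetry, if $T_j,T_h\in\Delta$ with $2\le j<h$, then $T_{j-1}\in\Delta$.

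By hypothesis $\{p,q\}\ne\{v_1,v_{d+1}\}$. Up to symmetry the first rule therefore applies, and iterating it gives $T_d,T_{d+1}\in\Delta$. The second rule then gives every $T_j$.

**Step 3.** *If $A,B$ are maximal cliques and $|A\cap B|\ge d-1$, then $B\cap[\min A,\max A]\subseteq A$.*

Let $q\in B\setminus A$. Since $(A\cap B)\cup\{q\}$ is a clique, we can choose a maximal $C\subseteq A$ such that $C\cup\{q\}$ is a clique. We have $C\ne A$, because $A$ is maximal. By Step 2, $C$ lies between $p$ and $q$ for every $p\in A\setminus C$. Hence all of $A$ lies on one side of $q$.

**Step 4.** *$\Delta$ has a partition into unit interval families such that facets sharing $d-1$ vertices lie in the same part.*

A *window* is a set of $d-1$ consecutive elements of a maximal clique. For every $d$ consecutive elements of a maximal clique, draw an arrow from the first $d-1$ of them to the last $d-1$.

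A window $D$ has at most one outgoing arrow. Otherwise $D\cup\{q\}$ and $D\cup\{q'\}$ are consecutive in maximal cliques $B$ and $A$ respectively, with $\max D<q<q'$. Step 3 then gives $q\in A$, a contradiction. Likewise $D$ has at most one incoming arrow. Arrows increase the minimum, so the windows form disjoint directed paths.

The windows on one path are the sets of $d-1$ consecutive elements of their union $V$. The windows of a maximal clique form a subpath, so the clique is an interval of the corresponding $V$. Thus the facets inside the maximal cliques belonging to one path form a unit interval family.

If two maximal cliques share at least $d-1$ vertices, then by Step 3 their intersection is consecutive in both. So they share a window and belong to the same path. It follows that these families partition $\Delta$ and have the required property. The construction is compatible with reflection.

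**Step 5.** *If $c,c'\in\Delta$ differ in $\delta<d$ positions, then they lie in the same part.*

We use induction on $\delta$. Step 4 covers $\delta\le1$, so let $2\le\delta<d$. There are two adjacent positions such that $c,c'$ agree in one and differ in the other. By symmetry we may assume $c_h=c'_h$ and $c_{h-1}<c'_{h-1}$. Take $b$ from Step 1.

Suppose first that $b_i=c_i\ne c'_i$ for some $i\notin\{h-1,h\}$. Then $b$ and $c$ differ in fewer than $\delta$ positions, so they lie in the same part. Thus $c'_{h-1}=b_h$ is a vertex of this part, and it lies between $c_{h-1}$ and $c_h$. Replacing $c_{h-1}$ by $c'_{h-1}$ in $c$ therefore gives a facet of this part. It differs from $c'$ in $\delta-1$ positions, and induction applies.

Otherwise $b_i=c'_i$ for all $i\notin\{h-1,h\}$. Put $D=c'\setminus\{c_h\}$, so that $b=D\cup\{c_{h-1}\}$ and $c'=D\cup\{c_h\}$. Exactly one element of $D$ lies between $c_{h-1}$ and $c_h$, while $|D|\ge2$. By Step 2, $b\cup c'$ is a clique. Replacing $c'_{h-1}$ by $c_{h-1}$ in $c'$ therefore gives a facet in the same part as $c'$. It differs from $c$ in $\delta-1$ positions, and induction applies again.

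Steps 4 and 5 give (3). ∎

## 3. Colon ideals

From now on $\Delta$ is Gröbner, with the partition and notation fixed before Theorem B.

For $j\in V_s$ put $r_s(j)=\max\{b_d:b\in\Delta_s,\ b_1\le j\}$. This function is nondecreasing, and a $d$-subset $c\subseteq V_s$ lies in $\Delta_s$ exactly when $c_d\le r_s(c_1)$. Hence, for $c\in\Delta_s$,
$$\text{every $d$-subset of }V_s\cap[c_1,c_{d+1})\text{ belongs to }\Delta_s.\tag{2}$$
In particular, if $x_{ij}\in L(c)$, then replacing $c_i$ by $j$ gives a facet $b\in\Delta_s$ with
$$b>c,\qquad x_{ij}x_c=x_{ic_i}x_b.\tag{3}$$
For $c\in\Delta_s$ put $\rho(c)=sdn+c_1+\dots+c_d$. The function $\rho$ is strictly increasing on $\Delta$.

**Lemma 3.1.**

(a) *$\Delta$ is a lattice. Moreover $x_bx_c=x_{b\wedge c}x_{b\vee c}$ and $\rho(b)+\rho(c)=\rho(b\wedge c)+\rho(b\vee c)$.*

(b) *If $a\le b\le c$, then every variable dividing both $x_a$ and $x_c$ divides $x_b$.*

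(c) *No variable of $L(c)$ divides $x_b$ if and only if $b\le c$ or $c\ll b$.*

(d) *If $c'\le c\ll b\le b'$, then $c'\ll b'$. If $c\ll b$, then $c<b$, the monomials $x_b,x_c$ are coprime, and $L(b)\cap L(c)=\varnothing$.*

*Proof.* By (3), different parts use disjoint sets of variables, even when the sets $L(c)$ are included. So every assertion reduces to the case of a single part $\Delta_s$.

Since $r_s$ is nondecreasing, componentwise minima and maxima preserve the condition $c_d\le r_s(c_1)$. This gives (a). Assertions (b) and (d) follow from the definitions, noting that $c'\le c$ implies $c'_{d+1}\le c_{d+1}$.

For (c), no variable of $L(c)$ divides $x_b$ exactly when, for each $i$, either $b_i\le c_i$ or $b_i\ge c_{i+1}$. Assume this. If the second alternative holds for some $i<d$, then $b_{i+1}>c_{i+1}$, so it holds for $i+1$. If it holds for $i=d$, then $r_s(b_1)\ge b_d>r_s(c_1)$, so $b_1>c_1$ and it holds for $i=1$. Thus it holds for all $i$ or for none, which means $c\ll b$ or $b\le c$. The converse is clear. ∎

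A *$k$-multichain* is a sequence $\mathbf c=(c^1\le\dots\le c^k)$ in $\Delta$. We order $k$-multichains entry by entry and write
$$x_{\mathbf c}=\prod_p x_{c^p},\qquad\rho(\mathbf c)=\sum_p\rho(c^p),\qquad L(\mathbf c)=\bigcup_pL(c^p).$$
Any list of $k$ facets can be *sorted* into a multichain by repeatedly replacing an incomparable pair by its meet and join. The process ends because $\sum\rho^2$ increases. It preserves the product of the $x_c$ and the sum of the $\rho(c)$.

For a set $P$ of variables and a subset $U\subseteq\Delta$, put
$$Q(P,U)=(P)+(x_b:b\in U).$$
The set $U(c)=\{b:c\ll b\}$ is upward closed by Lemma 3.1(d). Put $Q_{\mathbf c}=Q(L(\mathbf c),U(c^1))$. By (3) and the definition of $U(c^1)$, for a monomial $u$,
$$u\in Q_{\mathbf c}\ \Longrightarrow\ x_b\mid ux_{c^p}\text{ for some }p\text{ and some }b>c^p.\tag{4}$$

**Lemma 3.2.** *For each monomial $w\in I^k$ there is a greatest $k$-multichain $\gamma_k(w)$ among those $\mathbf b$ with $x_{\mathbf b}\mid w$. For a monomial $u$ and a $k$-multichain $\mathbf c$,*
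$$\gamma_k(ux_{\mathbf c})=\mathbf c\iff u\notin Q_{\mathbf c}.$$

*Proof.* The set $\{b:x_b\mid w\}$ is closed under joins, because $x_{a\vee b}$ is squarefree and divides $x_ax_b$. So it has a greatest element $c=\gamma_1(w)$.

By sorting, some $k$-multichain $\mathbf b$ has $x_{\mathbf b}\mid w$. For every such $\mathbf b$ we have $b^k\le c$. By Lemma 3.1(b), a variable that divides $x_c$ but not $x_{b^k}$ divides no $x_{b^p}$. Hence $x_{b^1}\cdots x_{b^{k-1}}x_c\mid w$. By induction on $k$, the greatest multichain exists and is
$$\gamma_k(w)=(\gamma_{k-1}(w/x_c),\,c).\tag{5}$$

If $u\in Q_{\mathbf c}$, then (4) and sorting give a multichain $\mathbf b$ with $x_{\mathbf b}\mid ux_{\mathbf c}$ and $\rho(\mathbf b)>\rho(\mathbf c)$. So $\gamma_k(ux_{\mathbf c})\ne\mathbf c$.

Suppose $u\notin Q_{\mathbf c}$. Put $w_p=ux_{c^1}\cdots x_{c^p}$ and $b=\gamma_1(w_p)$, so that $b\ge c^p$. No variable of $L(c^p)$ divides $w_p$, by the hypothesis on $u$ and Lemma 3.1(c). Applying Lemma 3.1(c) again, either $b=c^p$ or $c^p\ll b$.

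In the second case $c^l\ll b$ for all $l\le p$. Then $x_b$ is coprime to each of these $x_{c^l}$, so $x_b\mid u$. As $b\in U(c^1)$, this is a contradiction. Hence $\gamma_1(w_p)=c^p$ for every $p$, and (5) gives $\gamma_k(ux_{\mathbf c})=\mathbf c$. ∎

Fix $k$, and let $M_t$ be the ideal generated by the $x_{\mathbf c}$ with $\mathbf c$ a $k$-multichain and $\rho(\mathbf c)\ge t$. Then $M_0=I^k$, and $M_t=0$ for large $t$. A monomial $w\in I^k$ lies in $M_t$ exactly when $\rho(\gamma_k(w))\ge t$. Lemma 3.2 therefore gives
$$M_t/M_{t+1}\cong\bigoplus_{\rho(\mathbf c)=t}(S/Q_{\mathbf c})\,x_{\mathbf c}.\tag{6}$$

From here on we use the lexicographic order with $x_{11}>x_{12}>\dots>x_{1n}>x_{21}>\dots>x_{dn}$. It is diagonal.

**Proposition 3.3.** *$\operatorname{in}(J^k)=I^k$ for every diagonal order.*

*Proof.* The inclusion $\supseteq$ holds for every diagonal order, so by Hilbert functions it suffices to treat the lexicographic order.

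A *$k$-product* is a polynomial $u[b^1]\cdots[b^k]$ with $u$ a monomial and all $b^p\in\Delta$. Call two $k$-products with leading monomial $w$ *equivalent* if their difference is a linear combination of $k$-products with leading monomials smaller than $w$. The following two moves preserve the equivalence class.

*Exchange.* If $ux_c=u'x_b$, replace $u[c]$ by $u'[b]$. This is justified by dividing $u[c]-u'[b]\in J$ by the Gröbner basis $\{[a]:a\in\Delta\}$.

*Sorting.* If $b,c$ are incomparable, replace $[b][c]$ by $[b\wedge c][b\vee c]$. To justify this, note that $b,c$ lie in one part $\Delta_s$. The straightening law [BV, Chapter 4] gives a unique expansion
$$[b][c]=\sum\lambda_{aa'}[a][a']$$
over componentwise ordered pairs $a\le a'$ of $d$-sets. In each nonzero term, $a$ and $a'$ together use the same multiset of columns as $b$ and $c$, and $a\le b\wedge c$. Reversing the columns shows that also $a'\ge b\vee c$.

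It follows that $a\subseteq V_s$, $a_1=(b\wedge c)_1$ and $a_d\le(b\wedge c)_d$. Hence $a\in\Delta_s$, and symmetrically $a'\in\Delta_s$. The leading monomials $x_ax_{a'}$ are distinct. So $[b\wedge c][b\vee c]$ has coefficient $1$, and all other terms have smaller leading monomial.

Now take a $k$-product with leading monomial $w$, and sort it to get a multichain $\mathbf c$. If $\mathbf c\ne\gamma_k(w)$, then Lemma 3.2 and (4) provide an exchange that increases $\rho$. Repeating these moves, we reach the $k$-product $f_w$ with leading monomial $w$ and multichain $\gamma_k(w)$.

By induction on $w$, the $f_w$ span $J^k$ over $\mathbb K$. Their leading monomials are distinct and lie in $I^k$. ∎

## 4. The Koszul homology of $I^k$

Let $\mathcal K$ be the Koszul complex on the variables of $S$. It is the exterior algebra over $S$ on symbols $e_{ij}$, with $\partial e_{ij}=x_{ij}$. For a module $M$ write
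$$H(M)=H(\mathcal K\otimes_S M)=\operatorname{Tor}^S(\mathbb K,M).$$
For an ideal $\mathfrak a$, we identify $\mathcal K\otimes_S\mathfrak a$ with $\mathfrak a\mathcal K$.

For a set $F$ of variables, $e_F$ is the product of the corresponding symbols in a fixed order. For $A=\{j_1<\dots<j_p\}$, put $e_{i,A}=e_{ij_1}\cdots e_{ij_p}$.

Let $c\in\Delta$ and $F\subseteq L(c)$. Put $C_i=\{c_i\}\cup\{j:x_{ij}\in F\}$. Then $\max C_i<\min C_{i+1}$, and $C_1\cup\dots\cup C_d$ is a clique by (2). Define
$$\omega_{c,F}=e_{1,C_1}\,(\partial e_{2,C_2})\cdots(\partial e_{d,C_d}).$$
This element has homological degree $|F|+1$ and internal degree $|F|+d$.

Its boundary is $\prod_i\partial e_{i,C_i}$. This has one term with coefficient $\pm x_b$ for each $b\in C_1\times\dots\times C_d$. Hence
$$\partial\omega_{c,F}\equiv\pm x_ce_F\pmod{(x_b:b>c)\mathcal K}.\tag{7}$$

**Proposition 4.1.** *Let $P$ be a set of variables and let $U\subseteq\Delta$ be upward closed. A basis of $H(S/Q(P,U))$ is given by the classes of*
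$$e_F\,\omega_{b^1,G_1}\cdots\omega_{b^q,G_q},\tag{8}$$
*where $F\subseteq P$, $q\ge0$, the facets $b^1\ll\dots\ll b^q$ lie in $U$, $x_{b^p}\notin(P)$, and $G_p\subseteq L(b^p)\setminus P$.*

*Proof.* These elements are cycles modulo $Q=Q(P,U)$, by (7) and the Leibniz rule.

We use induction on $|U|$, for all $P$ at once. If $U=\varnothing$, then $H(S/(P))$ has basis $\{e_F:F\subseteq P\}$. Otherwise choose a minimal $c\in U$ and put $Q'=Q(P,U\setminus\{c\})$. If $x_c\in(P)$, removing $c$ changes neither the ideal nor the list (8). So assume $x_c\notin(P)$.

We claim that
$$Q':x_c=Q'',\qquad\text{where }Q''=Q(P\cup L(c),U(c)).$$
The inclusion $\supseteq$ follows from (4). Conversely, let $u\notin Q''$ be a monomial. Then $ux_c\notin(P)$, and $\gamma_1(ux_c)=c$ by Lemma 3.2. Since $c$ is minimal in $U$, we get $ux_c\notin Q'$. This proves the claim.

We thus have an exact sequence
$$0\longrightarrow(S/Q'')(-d)\xrightarrow{\ x_c\ }S/Q'\longrightarrow S/Q\longrightarrow0.$$
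By induction, the elements (8) that do not involve $c$ give a basis of $H(S/Q')$. The remaining elements have $b^1=c$. By (7), the connecting homomorphism $H(S/Q)\to H(S/Q'')$ sends them to
$$\pm e_{F\cup G_1}\,\omega_{b^2,G_2}\cdots\omega_{b^q,G_q}.$$

For $b\in U(c)$, Lemma 3.1 gives $x_b\notin(L(c))$ and $L(b)\cap L(c)=\varnothing$. So, up to sign, these images run exactly once through the list (8) for $Q''$. That list is a basis of $H(S/Q'')$ by induction, since $U(c)\subseteq U\setminus\{c\}$.

The connecting homomorphism is therefore surjective. Hence $H(S/Q')\to H(S/Q)$ is injective, and the two groups of elements together form a basis of $H(S/Q)$. ∎

A *datum* $\alpha$ consists of a $k$-multichain $\mathbf c$ together with a choice of $F,b^1,G_1,\dots,b^q,G_q$ as in Proposition 4.1, for $P=L(\mathbf c)$ and $U=U(c^1)$. For each datum, fix a partition $F=F_1\sqcup\dots\sqcup F_k$ with $F_p\subseteq L(c^p)$, allowing empty parts. Define
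$$z_\alpha=\partial\big(\omega_{c^1,F_1}\,\omega_{b^1,G_1}\cdots\omega_{b^q,G_q}\big)\,(\partial\omega_{c^2,F_2})\cdots(\partial\omega_{c^k,F_k}).\tag{9}$$
This is a product of $k$ cycles in $I\mathcal K$, so it is a cycle in $I^k\mathcal K$.

**Proposition 4.2.** *The classes of the $z_\alpha$ form a basis of $H(I^k)$.*

*Proof.* Every $b^p$ is greater than $c^1$. So by (7), the first factor of (9) is congruent to
$$\pm x_{c^1}e_{F_1}\,\omega_{b^1,G_1}\cdots\omega_{b^q,G_q}$$
modulo $(x_b:b>c^1)\mathcal K$. Apply (7) to the other factors, and put $t=\rho(\mathbf c)$. Since sorting preserves $\rho$, we get $z_\alpha\in M_t\mathcal K$ and
$$z_\alpha\equiv\pm x_{\mathbf c}\,e_F\,\omega_{b^1,G_1}\cdots\omega_{b^q,G_q}\pmod{M_{t+1}\mathcal K}.$$

By (6) and Proposition 4.1, the $z_\alpha$ with $\rho(\mathbf c)=t$ map to a basis of $H(M_t/M_{t+1})$. So the long exact sequence breaks into short exact sequences
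$$0\to H(M_{t+1})\to H(M_t)\to H(M_t/M_{t+1})\to0.$$
Descending induction on $t$ completes the proof. ∎

## 5. Proof of Theorem B

### Determinantal lifts

Grade $\mathcal K$ by monomials, giving both $x_{ij}$ and $e_{ij}$ the multidegree $x_{ij}$. The product and the differential respect this grading. For $0\ne z\in\mathcal K$, let $\operatorname{in}(z)$ be its nonzero homogeneous component of lexicographically largest multidegree.

Let $c,F,C_1,\dots,C_d$ be as in the definition of $\omega_{c,F}$, and let $C=\bigcup_iC_i$. Define
$$\Omega_{c,F}=\sum\operatorname{sgn}(A_1,\dots,A_d)\;e_{1,A_1}\,(\partial e_{2,A_2})\cdots(\partial e_{d,A_d}).$$
The sum is over the ordered partitions $C=A_1\sqcup\dots\sqcup A_d$ with $|A_i|=|C_i|$. The sign is that of the permutation of $C$ obtained by listing $A_1,\dots,A_d$ in turn, each in increasing order.

**Lemma 5.1.** *$\operatorname{in}(\Omega_{c,F})=\omega_{c,F}$ and $\partial\Omega_{c,F}\in J\mathcal K$.*

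*Proof.* The summand indexed by $(A_1,\dots,A_d)$ has multidegree $\prod_i\prod_{j\in A_i}x_{ij}$. This is largest exactly when $A_i=C_i$ for all $i$, which proves the first assertion.

We have
$$\partial\Omega_{c,F}=\sum\operatorname{sgn}(A_1,\dots,A_d)\,(\partial e_{1,A_1})\cdots(\partial e_{d,A_d}).$$
The basis elements that occur are $e_{1,B_1}\cdots e_{d,B_d}$, where the $B_i\subseteq C$ are disjoint and $|B_i|=|C_i|-1$. Fix one, and let $b=C\setminus\bigcup_iB_i$. This is a facet, because $C$ is a clique.

The partitions contributing to this basis element are $A_i=\{b_{\pi(i)}\}\cup B_i$, for permutations $\pi$ of $\{1,\dots,d\}$. A summand does not change if we reorder $A_i$ in both the sign and $e_{i,A_i}$. So we may list $b_{\pi(i)}$ first in $A_i$. The coefficient is then
$$\sum_\pi\operatorname{sgn}(b_{\pi(1)},B_1,\dots,b_{\pi(d)},B_d)\prod_ix_{i,b_{\pi(i)}}=\pm[b],$$
which lies in $J$. ∎

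Let $\tilde z_\alpha$ be obtained from (9) by replacing every $\omega$ by the corresponding $\Omega$. By Lemma 5.1 and the Leibniz rule, it is a product of $k$ cycles in $J\mathcal K$. So it is a cycle in $J^k\mathcal K$.

It equals $z_\alpha$ plus terms of smaller multidegree, and $z_\alpha\ne0$ by Proposition 4.2. Therefore
$$\operatorname{in}(\tilde z_\alpha)=z_\alpha.\tag{10}$$

### Equality of the Betti numbers

For a homogeneous ideal $\mathfrak a$, let $Z_{ij}(\mathfrak a)$ be the space of cycles in $\mathfrak a\mathcal K$ of homological degree $i$ and internal degree $j$. For a finite-dimensional subspace $W\subseteq\mathcal K$, let $\operatorname{in}(W)$ be the span of the initial forms of its elements. It is the associated graded space for the filtration by multidegree, so $\dim\operatorname{in}(W)=\dim W$.

We claim that
$$\operatorname{in}\big(Z_{ij}(J^k)\big)=Z_{ij}(I^k).\tag{11}$$

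Let $z=\sum_F f_Fe_F$ be a nonzero cycle in $J^k\mathcal K$. Then $\operatorname{in}(z)$ is a cycle. Its nonzero coefficients are leading terms of some of the $f_F$, so it lies in $I^k\mathcal K$ by Proposition 3.3. This gives $\subseteq$.

By Proposition 4.2, the cycles of $I^k\mathcal K$ are spanned by the $z_\alpha$ and the boundaries $\partial(we_F)$, where $w\in I^k$ is a monomial and $F\ne\varnothing$. The $z_\alpha$ are covered by (10). For a boundary, choose a $k$-product $f\in J^k$ with leading term $w$. Then $\operatorname{in}(\partial(fe_F))=\partial(we_F)$. This proves (11).

For any homogeneous ideal $\mathfrak a$,
$$\beta_{ij}(\mathfrak a)=\dim Z_{ij}(\mathfrak a)+\dim Z_{i+1,j}(\mathfrak a)-\dim(\mathfrak a\mathcal K)_{i+1,j}.$$
For $\mathfrak a=J^k$ and $\mathfrak a=I^k$, the first two terms agree by (11), and the last agrees by Proposition 3.3. Hence $\beta_{ij}(J^k)=\beta_{ij}(I^k)$.

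### The formula

It remains to count the data. By Lemma 3.1(c), the conditions on $\mathbf c$ and $\mathbf b=(b^1,\dots,b^q)$ are
$$c^1\ll b^1\ll\dots\ll b^q,\qquad\text{and for all }p,l:\quad b^p\le c^l\ \text{ or }\ c^l\ll b^p.\tag{12}$$
So the entries of $\mathbf c$ and $\mathbf b$ together form a $(k+q)$-multichain. If $\sigma$ is its underlying chain, then $b^1,\dots,b^q$ are distinct jumps of $\sigma$.

Conversely, take a $(k+q)$-multichain with underlying chain $\sigma$, and choose $q$ jumps of $\sigma$. Let $\mathbf b$ list these jumps, and obtain $\mathbf c$ by deleting one copy of each. Then $c^1=\min\sigma$. By Lemma 3.1(d), every $a\in\sigma$ smaller than a jump $b$ satisfies $a\ll b$. So (12) holds.

The number of pairs $(\mathbf c,\mathbf b)$ with given $\sigma$ and $q$ is therefore
$$\binom{k+q-1}{|\sigma|-1}\binom{g(\sigma)}{q}.$$

The sets $L(b^p)$ are pairwise disjoint by Lemma 3.1(d). So choosing $F,G_1,\dots,G_q$ amounts to choosing an arbitrary subset of $\bigcup_{a\in\sigma}L(a)$. If this subset has $N$ elements, then $z_\alpha$ has homological degree $i=N+q$ and internal degree
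$$N+d(k+q)=i+dk+(d-1)q.$$
This proves (1) and completes the proof of Theorem B. ∎

## 6. Consequences

**Corollary 6.1.** *Let $\Delta$ be Gröbner, and let $\nu$ be the largest number of terms in a sequence $a^1\ll\dots\ll a^\nu$ of facets. The following hold for all $k\ge1$.*

(a) *For fixed $i$ and $q$, the number $\beta_{i,\,i+dk+(d-1)q}(J^k)$ is independent of $\mathbb K$, nondecreasing in $k$, and given by a single polynomial in $k$.*

(b) $\operatorname{reg}J^k=dk+(d-1)(\nu-1)$.

(c) *With $\sigma$ running over nonempty chains,*
$$\operatorname{depth}S/J^k=dn-1-\max\{g(\sigma)+\ell(\sigma):|\sigma|-g(\sigma)\le k\}.$$
*In particular, $\operatorname{depth}S/J^k$ is nonincreasing in $k$.*

*Proof.* Part (a) is immediate from (1). The term of $\sigma$ in (1) is nonzero exactly when
$$|\sigma|-k\le q\le g(\sigma)\quad\text{and}\quad q\le i\le q+\ell(\sigma).$$
The minimum of $\sigma$ and its jumps form a $\ll$-sequence, so $g(\sigma)\le\nu-1$. A longest $\ll$-sequence contributes with $q=\nu-1$. This gives (b).

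A chain contributes exactly when $|\sigma|-g(\sigma)\le k$, and the largest $i$ to which it contributes is $g(\sigma)+\ell(\sigma)$. The Auslander–Buchsbaum formula gives (c). ∎

For closed graphs, the regularity was computed in [ERT]. Monotonicity of the depth was proved there when $S/J$ is Cohen–Macaulay, and was posed as a question for all closed graphs. Part (c) answers that question.

**Example 6.2.** Let $d=2$, and write $x_j=x_{1j}$ and $y_j=x_{2j}$. For a connected closed graph, let $r(i)$ be the largest neighbour of $i$. For edges $i<j$ and $i'<j'$,
$$L(i,j)=\{x_{i+1},\dots,x_{j-1},\,y_{j+1},\dots,y_{r(i)}\},$$
and $(i,j)\ll(i',j')$ exactly when $i'\ge j$ and $j'>r(i)$.

Take the graph with edges $12<13<23<24<34$. The sets $L$ are $\{y_3\},\{x_2\},\{y_4\},\{x_3\},\varnothing$. The only $\ll$-relations are $12\ll24$, $12\ll34$ and $13\ll34$. Formula (1) gives the following table of $\beta_{ij}(J^2)$.

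| $j-i$ | $i=0$ | $i=1$ | $i=2$ | $i=3$ |
|---|---|---|---|---|
| 4 | 15 | 20 | 6 | 0 |
| 5 | 0 | 8 | 12 | 4 |

The first row agrees with the linear strand computed in [DFOS].
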